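# A short proof of the existence of minimal models for varieties of log general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce the theorem of Birkar, Cascini, Hacon and McKernan on minimal models and finite generation from Kawamata–Viehweg vanishing by a short induction.

## 1. Introduction

We give a short proof of the main theorem of [BCHM10].

**Theorem 1.1.** *Let $\pi\colon X\to U$ be a projective morphism of quasi-projective complex varieties, and let $\Delta$ be an $\mathbb R$-divisor such that $(X,\Delta)$ is kawamata log terminal. Assume that $K_X+\Delta$ is $\pi$-big, or that it is $\pi$-pseudo-effective and $\Delta$ is $\pi$-big.*

1. *The pair $(X,\Delta)$ has a log terminal model over $U$.*
2. *It has a log canonical model over $U$ when $K_X+\Delta$ is $\pi$-big.*
3. *When $K_X+\Delta$ is $\mathbb Q$-Cartier, $\bigoplus_{m\ge0}\pi_*\mathcal O_X(\lfloor m(K_X+\Delta)\rfloor)$ is a finitely generated $\mathcal O_U$-algebra.*

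There are two established routes to this theorem. The first runs a minimal model program. It needs the cone and base point free theorems, the existence of pl-flips [Sho03, HM10], special termination, non-vanishing and finiteness of models, all tied together in one induction [BCHM10]. Birkar and Păun reorganised this argument in [BP09].

The second route starts with finite generation. Lazić [Laz09] and Cascini–Lazić [CL12] proved directly that adjoint rings are finitely generated, and the models were then recovered in [CoL13, KKL16]. This is the simplest proof we know, and we keep its outline. Its hardest part, [CL12, §§4–5], shows that two convex sets of divisors are rational polytopes, by Diophantine approximation and a local study of extreme points. We replace that part with two observations.

- A closed convex cone which contains every lattice point within some fixed distance of it is rational polyhedral, see (3.6). The lifting theorem tolerates an error of fixed size, which is exactly this hypothesis. So restricted algebras are finitely generated, and no divisor ever has to be approximated.
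- Near an adjoint divisor which moves in a pencil, the pseudo-effective cone can be read off from a general member of the pencil. So it is polyhedral there by induction on the dimension, see (6.3).

We have not found either argument in the literature. The remaining steps are shortened forms of known arguments, whose sources are given in §2.1.

All steps are proved below. Besides standard facts on divisors, pairs and convex sets, we use resolution of singularities, Kawamata–Viehweg vanishing and the elementary properties of the Nakayama–Zariski decomposition. We use no result of [BCHM10], [HM10] or [CL12]. We also do without the cone theorem, the base point free theorem, flips and termination.

### 1.1. Consequences

As in [BCHM10], the theorem has the following consequences.

**Corollary 1.2.** *Flips of kawamata log terminal pairs exist. If $(X,\Delta)$ is a projective kawamata log terminal pair and $K_X+\Delta$ is $\mathbb Q$-Cartier, then its log canonical ring is finitely generated.*

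## 2. Description of the proof

Let $X$ be a smooth variety with a projective morphism to $U$, not necessarily surjective. Numerical equivalence and all notions of positivity are relative to $U$.

**Definition 2.1.** An $\mathbb R$-divisor $D$ is **adjoint** if $cD-(K_X+B)$ is ample for some $c>0$ and some $B\ge 0$ such that $(X,B)$ is kawamata log terminal (klt).

Let $S+T$ be a reduced simple normal crossings (snc) divisor, with $S$ prime. We call $D$ **$(S,T)$-adjoint** if $cD-(K_X+S+B)$ is ample for some $c>0$ and some $0\le B\le T$.

Each condition defines an open convex cone in $N^1(X/U)$. By openness, we may always take $c$ and $B$ rational, and the coefficients of $B$ less than one.

Given integral divisors $L_1,\dots,L_k$, put $L(\mathbf m)=\sum m_iL_i$ and
$$R(X;L_\bullet)=\bigoplus_{\mathbf m\in\mathbb N^k}H^0(X,L(\mathbf m)).$$
The **restricted algebra** $R_S(X;L_\bullet)$ is the image of this ring under restriction to $S$.

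In the next four theorems $X$ is smooth of dimension $n$. The base $U$ is affine in the first three and quasi-projective in the last.

**Theorem A (Restricted algebras).** *If $L_1,\dots,L_k$ are $(S,T)$-adjoint, then $R_S(X;L_\bullet)$ is finitely generated.*

**Theorem B (Non-vanishing).** *Let $\mathcal P$ be a rational polytope of adjoint divisors. The set of pseudo-effective divisors in $\mathcal P$ is the convex hull of finitely many $\mathbb Q$-effective $\mathbb Q$-divisors.*

**Theorem C (Finite generation).** *If $L_1,\dots,L_k$ are adjoint, then $R(X;L_\bullet)$ is finitely generated.*

**Theorem D (Existence of models).** *Let $D$ be a pseudo-effective adjoint $\mathbb R$-divisor. There is a $D$-negative birational contraction $\phi\colon X\dashrightarrow Y$ over $U$ such that $Y$ is $\mathbb Q$-factorial and $\phi_*D$ is a non-negative linear combination of semiample $\mathbb Q$-divisors.*

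With a subscript denoting the dimension, the implications are:

- Theorem C$_{n-1}$ implies Theorem A$_n$, see (5.1).
- Theorem A$_n$ and Theorem B$_{<n}$ imply Theorem B$_n$, see (6.3).
- Theorem A$_n$ and Theorem B$_n$ imply Theorem C$_n$, see (7.1).
- Theorem C$_n$ implies Theorem D$_n$, see (8.2).

### 2.1. Sketch of the proof

In §4 we show that a section on $S$ lifts to $X$ if it vanishes enough along the components of $T|_S$, up to a fixed error $\epsilon$. This is a form of the lifting theorem of Hacon and McKernan [HM10], which rests on Siu's iteration [Siu98]. The idea of proving it from Kawamata–Viehweg vanishing alone comes from [CL12, §3].

In §5 we record the degrees of restricted sections, together with their orders of vanishing along $T|_S$, in finitely many cones. A lattice point close to one of these cones carries a section which lifts, and so it belongs to the cone. By (3.6) the cones are rational polyhedral, and Theorem A follows. The use of a saturation property to force rationality goes back to Shokurov [Sho03].

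In §6 we use the dichotomy of [BCHM10, §6], which is modelled on [Sho85] and [Nak04]. If $D\equiv N_\sigma(D)$, the pseudo-effective cone is conical near $D$. We then induct on $\dim\mathcal P$, much as in [BCHM10, §7] and [CL12, §5]. Otherwise we create a divisor $S$ of coefficient one, as in [BCHM10, §6]. We push this construction further to obtain a pencil, and restrict to a member of the pencil. The Euler characteristic argument in (6.1) is Shokurov's; compare [CL12, §5].

Section 7 is Lazić's reduction of finite generation to restricted algebras [Laz09, CL12, Cor11]. In §8 the model is read off from one chamber of a finitely generated ring. The ideas there come from [HK00, ELMNP06, CoL13, KKL16].

## 3. Preliminary results

### 3.1. Notation and conventions

We work over $\mathbb C$ and follow [KM98] for singularities of pairs. We write $D=D^+-D^-$ for the decomposition into positive and negative parts, $\wedge$ for the coefficientwise minimum, and $D_S$ for the restriction of $D$ to $S$. The sets $|D|_{\mathbb Q}$ and $|D|_{\mathbb R}$ consist of the effective divisors $\mathbb Q$-linearly, respectively $\mathbb R$-linearly, equivalent to $D$. We call $D$ *$\mathbb Q$-effective* if $|D|_{\mathbb Q}\neq\emptyset$. A divisor is pseudo-effective when its sum with every ample divisor is big. Over an affine base, big $\mathbb Q$-divisors are $\mathbb Q$-effective.

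Let $\Theta$ be a divisor on a smooth variety $S$, possibly with negative coefficients. The pair $(S,\Theta)$ is *sub-klt* if all crepant pullbacks of $\Theta$ have coefficients less than one. This holds if $\Theta\le\Theta'$ and $(S,\Theta')$ is klt. By Bertini's theorem, a klt pair stays klt after adding a general member of a free linear system with a coefficient less than one.

Log resolutions are chosen so that some effective exceptional divisor is relatively anti-ample.

A *birational contraction* $\phi\colon X\dashrightarrow Y$ is a birational map of normal varieties, projective over $U$, whose inverse contracts no divisor. Suppose that $D$ and $\phi_*D$ are $\mathbb R$-Cartier. On a common resolution $p\colon W\to X$, $q\colon W\to Y$ we have
$$p^*D=q^*\phi_*D+N,$$
with $N$ exceptional for $q$. The map $\phi$ is *$D$-non-positive* if $N\geq0$. It is *$D$-negative* if, in addition, $N$ contains every divisor of $X$ contracted by $\phi$.

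Let $(X,\Delta)$ be klt and $\Gamma=\phi_*\Delta$. If $\phi$ is $(K_X+\Delta)$-non-positive, then $(Y,\Gamma)$ is klt. Such a map is a *log canonical model* if $K_Y+\Gamma$ is ample. It is a *log terminal model* if it is $(K_X+\Delta)$-negative, $Y$ is $\mathbb Q$-factorial and $K_Y+\Gamma$ is nef.

We use the following standard results.

- **Kawamata–Viehweg vanishing** [KMM87, 1-2-3]. Let $Y$ be smooth and projective over an affine variety, $M$ an integral divisor, and $\Theta$ an snc $\mathbb Q$-divisor with coefficients in $[0,1)$. If $M-K_Y-\Theta$ is nef and big, then $H^i(Y,M)=0$ for $i>0$.
- **Nadel vanishing** [Laz04, 9.4.8], a consequence of the above. Let $X$ be smooth and projective, $L$ integral and $G\ge0$ rational. If $L-K_X-G$ is ample, then $H^i(X,\mathcal O_X(L)\otimes\mathcal J(G))=0$ for $i>0$.
- **The negativity lemma** [KM98, 3.39]. Let $q$ be a proper birational morphism of normal varieties. If $-N$ is $q$-nef and $q_*N\ge0$, then $N\ge0$.

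### 3.2. Graded rings

The *support* of a $\mathbb Z^k$-graded ring is the cone spanned by the degrees of its non-zero homogeneous elements. Gordan's lemma says that the lattice points of a rational polyhedral cone form a finitely generated monoid.

**Lemma 3.1.** *Let $R$ be a $\mathbb Z^k$-graded $\mathbb C$-algebra which is a domain.*

1. *If $R$ is finitely generated, then so is $\bigoplus_{\mathbf n\in\mathcal C\cap\mathbb Z^l}R_{\lambda(\mathbf n)}$, for any rational polyhedral cone $\mathcal C\subset\mathbb R^l$ and any linear map $\lambda\colon\mathbb Z^l\to\mathbb Z^k$.*
2. *If $\Lambda\subset\mathbb Z^k$ has finite index, then $R$ is finitely generated if and only if $R_\Lambda=\bigoplus_{\mathbf m\in\Lambda}R_{\mathbf m}$ is.*
3. *If $R$ is finitely generated, then its support is rational polyhedral, and for some $r>0$ we have $R_{\mathbf m}\ne0$ at every point $\mathbf m\in r\mathbb Z^k$ of the support.*

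*Proof.* Suppose $R$ has homogeneous generators of degrees $\mathbf d_1,\dots,\mathbf d_s$. The ring in (1) is a quotient of the algebra of the monoid
$$\Big\{(\mathbf a,\mathbf n)\in\mathbb N^s\times(\mathcal C\cap\mathbb Z^l)\ \Big|\ \sum a_j\mathbf d_j=\lambda(\mathbf n)\Big\},$$
so Gordan's lemma gives (1) and one direction of (2). The support is spanned by the $\mathbf d_j$, and each of the finitely many generators of its monoid of lattice points has a multiple in $\sum\mathbb N\mathbf d_j$. This gives (3).

Suppose $R_\Lambda$ is finitely generated, and let $d$ be the index. Let $M$ be the sum of the graded pieces in one coset of $\Lambda$, and let $0\ne u\in M$ be homogeneous. Multiplication by $u^{d-1}$ identifies $M$ with an ideal of $R_\Lambda$. So $R$ is a finite $R_\Lambda$-module. ∎

We use two consequences repeatedly.

First, finite generation of $R(X;L_\bullet)$ or $R_S(X;L_\bullet)$ is unaffected if each $L_i$ is replaced by a positive multiple or by a linearly equivalent divisor. It is also unaffected if we pass to a resolution $\mu\colon Y\to X$ and replace $L_i$ by an integral multiple of $\mu^*L_i+E_i$, where $E_i\ge0$ is exceptional, and $S$ by its strict transform.

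Second, Theorems A and C apply to rings graded by the lattice points of a rational polyhedral cone, provided the divisor depends linearly on the point and satisfies the hypothesis at non-zero points. Indeed, such a ring is a quotient of the ring attached to a set of generators of the monoid.

### 3.3. Adjoint divisors and blow ups

**Lemma 3.2.** *Let $(X,B)$ be klt, with $X$ possibly singular, and let $\mu\colon Y\to X$ be a log resolution. Let $D$ be $\mathbb R$-Cartier, with $cD-(K_X+B)$ ample for some $c>0$.*

*Then $\mu^*D+E$ is adjoint for some $\mathbb Q$-divisor $E\ge0$ whose support is the exceptional locus. Its boundary may be chosen with support in the union of the exceptional locus and the strict transform of $B$.*

*Proof.* Write $K_Y+B_Y=\mu^*(K_X+B)$. Choose a small exceptional divisor $E_0\ge0$ such that $\mu^*(cD-K_X-B)-E_0$ is ample and $\Psi=B_Y+E_0$ has coefficients less than one. Then $\Psi^-$ is exceptional and $c\mu^*D+\Psi^--(K_Y+\Psi^+)$ is ample. Take for $E$ a small perturbation of $\Psi^-/c$. ∎

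**Lemma 3.3.** *In Theorem A we may assume that $T$ is smooth.*

*Proof.* Choose an integer $N$ such that the boundaries $B_i$ of the $L_i$ satisfy $B_i\le(1-2/N)T$. We construct a sequence of blow ups $\mu\colon Y\to X$, and write
$$K_Y+S'+\bar B=\mu^*\big(K_X+S+(1-1/N)T\big),$$
where $S'$ is the strict transform of $S$. The *weight* of a component of $\mu^*T$ is one minus its coefficient in $\bar B$.

As long as two components of weights $a,a'<1$ meet, blow up the intersection of such a pair with $a+a'$ minimal. This separates the pair and preserves the snc condition. The new components have weight $a+a'$, so every new pair has a larger sum. The relevant sums lie in the finite set $\frac1N\mathbb Z\cap(0,2)$, so the process stops. The sum $T'$ of the components of weight less than one is then smooth.

Write $K_Y+S'+B_{i,Y}=\mu^*(K_X+S+B_i)$, so that $B_{i,Y}\le\bar B-\frac1N\mu^*T$. Argue as in (3.2), with $E_0\le\frac1N\mu^*T$. Then $(B_{i,Y}+E_0)^+\le T'$, so $\mu^*L_i+E_i$ is $(S',T')$-adjoint for some exceptional $\mathbb Q$-divisor $E_i\ge0$. ∎

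### 3.4. Nakayama–Zariski decomposition

Let $X$ be smooth and projective of dimension $n$. For a prime divisor $E$ and a big $\mathbb Q$-divisor $D$, put $\sigma_E(D)=\inf\{\operatorname{mult}_EG\mid G\in|D|_{\mathbb Q}\}$. We recall the following from [Nak04, §§III.1, III.5].

**Lemma 3.4.** *The function $\sigma_E$ extends to a homogeneous, convex, lower semicontinuous function on the pseudo-effective cone in $N^1(X)$, with these properties.*

1. *If $0\le G\equiv D$, then $\sigma_E(D)\le\operatorname{mult}_EG$. In particular $\sigma_E$ vanishes on ample divisors.*
2. *The sum $N_\sigma(D)=\sum\sigma_E(D)E$ is finite. The divisor $P=D-N_\sigma(D)$ is pseudo-effective, and $N_\sigma(P)=0$.*
3. *If $\mu\colon Y\to X$ is a resolution, then $\mu_*N_\sigma(\mu^*D)=N_\sigma(D)$.*

The next lemma takes the place of Nakayama's theorem on the growth of sections.

**Lemma 3.5.** *Let $D$ be pseudo-effective with $D\not\equiv N_\sigma(D)$. Let $A$ be ample and $x\in X$. Then there are $t>0$ and $G\ge0$ such that $\operatorname{mult}_xG>n$ and $A+tD-G$ is ample.*

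*Proof.* Pick an ample $\mathbb Q$-divisor $H$ with $A-2H$ ample. A non-zero pseudo-effective class has positive degree, so $tH^{n-1}\cdot(D-N_\sigma(D))>n^n$ for some $t>0$. Pick a $\mathbb Q$-divisor $M$ such that $M-tD$ and $H-(M-tD)$ are ample. Then $M$ is big and $N_\sigma(M)\le tN_\sigma(D)$. Hence, for sufficiently divisible $l$,
$$H^{n-1}\cdot\big(M-\tfrac1l\operatorname{Fix}|lM|\big)>n^n.$$
Let $\mu$ resolve the base locus of $|lM|$, and let $lM'$ be the moving part. As $M'$ is nef,
$$\operatorname{vol}(M+H)\ge(M'+\mu^*H)^n\ge M'\cdot(\mu^*H)^{n-1}>n^n.$$
A parameter count now gives $G\in|M+H|_{\mathbb Q}$ with $\operatorname{mult}_xG>n$, and $A+tD-G$ is ample by construction. ∎

### 3.5. Convex geometry

Let $\Lambda$ be a lattice of full rank in a Euclidean space. A closed convex cone $\mathcal C$ is **$\epsilon$-saturated** if it contains every point of $\Lambda$ whose distance from $\mathcal C$ is less than $\epsilon$.

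**Lemma 3.6.** *A closed convex cone is rational polyhedral if and only if it is $\epsilon$-saturated for some $\epsilon>0$.*

*Proof.* Suppose $\mathcal C$ is defined by finitely many inequalities $u_i\le0$, with $u_i$ in the dual lattice. A lattice point outside $\mathcal C$ has $u_i\ge1$ for some $i$, so its distance from $\mathcal C$ is bounded below.

Conversely, let $\mathcal C$ be $\epsilon$-saturated. We claim that for every $x\in\mathcal C$ the tangent cone $\mathcal C_x=\overline{\mathcal C+\mathbb Rx}$ is $\epsilon$-saturated. Let $z\in\Lambda$ with $\operatorname{dist}(z,\mathcal C_x)<\epsilon$. The function $t\mapsto\operatorname{dist}(z+tx,\mathcal C)$ is non-increasing, with infimum $\operatorname{dist}(z,\mathcal C_x)$. By the pigeonhole principle there are $t_i\to\infty$ and $w_i\in\Lambda$ with $w_i-t_ix\to0$. For large $i$ the lattice point $z+w_i$ is within $\epsilon$ of $\mathcal C$, and so lies in $\mathcal C$. Thus $z=\lim(z+w_i-t_ix)\in\mathcal C_x$, as claimed.

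If $x$ is in the relative interior, then $\mathcal C_x$ is the linear span $V$ of $\mathcal C$. By the claim, the image of $\Lambda$ modulo $V$ is discrete, so $V$ is rational. We may therefore assume that $\mathcal C$ has non-empty interior.

Then $\mathcal C$ is the intersection of those tangent cones $\mathcal C_x$ which are half-spaces [Roc70, Theorem 18.8]. Write such a half-space as $\{u\le0\}$, with $\|u\|=1$. By the claim, $u(\Lambda)$ misses the interval $(0,\epsilon)$, so $u(\Lambda)=a\mathbb Z$ with $a\ge\epsilon$. Hence $u/a$ is one of the finitely many vectors of the dual lattice of norm at most $1/\epsilon$. ∎

## 4. Lifting sections

In this section $X$ is smooth and projective over an affine variety, and $S+T$ is snc, with $S$ prime and $T$ smooth. Thus $Z=T_S$ is a disjoint union of smooth prime divisors $Z_j$. A divisor on $S$ *lifts* to $|L|$ if it is the restriction of a member of $|L|$.

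**Lemma 4.1.** *Let $L$ be an integral divisor, and let $G\ge0$ be a $\mathbb Q$-divisor not containing $S$ such that $L-(K_X+S+G)$ is ample. Let $u\in H^0(S,L_S)$ have divisor $\Sigma$. If $(S,G_S-\Sigma)$ is sub-klt, then $u$ extends to $X$.*

*Proof.* Let $\mu\colon Y\to X$ be a log resolution of $(X,S+G)$, and let $\nu\colon S'\to S$ be the induced map from the strict transform. Write $K_Y+S'+G'=\mu^*(K_X+S+G)$ and put $M=\mu^*L-\lfloor G'\rfloor$. Then
$$M-S'-(K_Y+\{G'\})=\mu^*(L-K_X-S-G)$$
is nef and big. So $H^1(Y,M-S')=0$, and every section of $M_{S'}$ extends to $Y$.

The coefficients of $G'_{S'}-\nu^*\Sigma$ are less than one, so $\lfloor G'\rfloor_{S'}\le\nu^*\Sigma$. Thus $\nu^*u$ is a section of $M_{S'}$. Its extension is a section of $L$, because the negative part of $\lfloor G'\rfloor$ is exceptional. ∎

**Lemma 4.2.** *Let $D=K_X+S+A+B$, where $A$ is an ample $\mathbb Q$-divisor and $0\le B\le T$ is rational. Suppose that $G\in|D|_{\mathbb Q}$ does not contain $S$, and that $\Sigma\in|D_S|_{\mathbb Q}$ satisfies $\Sigma\ge B_S\wedge G_S$.*

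*Then there are an integer $k>0$, a divisor $H$ on $X$ and a divisor $W\ge0$ on $S$ such that $lk\Sigma+W$ lifts to $|lkD+H|$ for every $l\ge0$.*

*Proof.* Let $Z'$ be the sum of those $Z_j$ along which $\Sigma$ is smaller than $B_S$. Let $\Phi$ be the part of $B_S$ supported off $Z'$. Then $\Phi\le\Sigma$. By hypothesis, $E=(G_S-\Sigma)^+$ has no component in common with $Z'$.

Choose $k$ such that $kA$, $kB$ and $k\Sigma$ are integral and $k\Sigma\sim kD_S$. For $r\ge0$ put $l=\lfloor r/k\rfloor$ and
$$L_r=r(K_X+S)+lkA+\lfloor rB\rfloor,\qquad \Sigma_r=lk(\Sigma-\Phi)+\lfloor r\Phi\rfloor,\qquad\Gamma_r=\lfloor(r+1)B\rfloor-\lfloor rB\rfloor.$$
Then $0\le\Gamma_r\le T$, and $L_{r+1}-L_r-(K_X+S+\Gamma_r)$ is nef. Moreover
$$(\Gamma_r)_S+\Sigma_r-\Sigma_{r+1}\le Z'\qquad\text{and}\qquad lkG_S-\Sigma_{r+1}\le lkE.\tag{$*$}$$
The first inequality holds because $\lfloor(r+1)\Phi\rfloor-\lfloor r\Phi\rfloor$ agrees with $(\Gamma_r)_S$ off $Z'$. The second holds because $\Sigma_{r+1}\ge lk\Sigma$.

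The divisors $L_r-lkD$ and $\Gamma_r$, and the class of $(L_r)_S-\Sigma_r$, are periodic in $r$. So we may choose $H$ so ample that sections of $H_S$ extend to $X$ and, for every $r$:

- $L_r-lkD+\Gamma_r+H$ is ample, and
- the linear system $\mathfrak d_r=|(L_r+H)_S-\Sigma_r|$ is free.

We show by induction on $r$ that $\Sigma_r+W$ lifts to $|L_r+H|$ for every $W\in\mathfrak d_r$. The cases $r=lk$ give the lemma, and the case $r=0$ holds by the choice of $H$.

Assume the statement for $r$. As $Z'$ is smooth, $(S,Z'+\delta lkE)$ is purely log terminal for some small rational $\delta>0$. So, for general $W_r\in\mathfrak d_r$, the divisor
$$\Theta=(1-\delta)(Z'+W_r)+\delta lkE$$
makes $(S,\Theta)$ klt. Lift $\Sigma_r+W_r$ to $G_r\in|L_r+H|$, and put
$$G'=(1-\delta)(G_r+\Gamma_r)+\delta lkG.$$
Then $L_{r+1}+H-(K_X+S+G')$ is numerically the sum of a nef divisor and $\delta(L_r-lkD+\Gamma_r+H)$, so it is ample. By $(*)$ we have $G'_S-\Sigma_{r+1}\le\Theta$. Hence (4.1) lifts $\Sigma_{r+1}+W$ for every $W\in\mathfrak d_{r+1}$. ∎

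The point of the next statement is that $\epsilon$ does not depend on $m$.

**Theorem 4.3.** *Let $A$ be an ample $\mathbb Q$-divisor and let $0\le B\le T$ be rational. Let $\epsilon>0$ be a rational number such that $A/2-\epsilon T$ is ample and $B+\epsilon T$ has coefficients less than one. Let $m$ be a positive integer such that $L=m(K_X+S+A+B)$ is integral, and suppose that $G\in|L+A/2|_{\mathbb Q}$ does not contain $S$.*

*Then a section of $L_S$ extends to $X$ whenever its divisor $\Sigma$ satisfies*
$$\Sigma+\epsilon Z\ge mB_S\wedge G_S.$$

*Proof.* Pick a general $\Theta\in|(A/2-\epsilon T)_S|_{\mathbb Q}$ such that $(S,B_S+\epsilon Z+\Theta)$ is klt, and put $\Sigma'=\Sigma+\epsilon Z+\Theta$. Apply (4.2) to
$$D=\tfrac1m(L+A/2)=K_X+S+\big(1+\tfrac1{2m}\big)A+B,$$
with the divisors $G/m$ and $\Sigma'/m$. We obtain $G_l\in|lkD+H|$ restricting to $lk\Sigma'/m+W$. Put $G'=B+\frac{m-1}{lk}G_l$. Then
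$$L-(K_X+S+G')\equiv\tfrac{m+1}{2m}A-\tfrac{m-1}{lk}H,\qquad G'_S-\Sigma\le B_S+\epsilon Z+\Theta+\tfrac{m-1}{lk}W.$$
For large $l$ the hypotheses of (4.1) hold. ∎

## 5. Restricted algebras

**Lemma 5.1.** *Theorem C$_{n-1}$ implies Theorem A$_n$.*

*Proof.* By (3.3) we may assume that $T$ is smooth, and we use the notation of §4. After passing to multiples, we have $L_i=N(K_X+S+A_i+B_i)$. Here $N$ is a positive integer, $A_i$ is ample, $NB_i$ is integral, and the coefficients of $B_i$ are less than one.

For $0\ne\mathbf m\in\mathbb N^k$ we then have
$$L(\mathbf m)=m(K_X+S+A+B),$$
where $m=N\sum m_i$ and $(A,B)$ is a convex combination of the pairs $(A_i,B_i)$. Fix one $\epsilon$ which satisfies the hypotheses of (4.3) for all of these pairs. Put $\beta(\mathbf m)=N\sum m_i(B_i)_S$, so that $\beta(\mathbf m)=mB_S$.

Let $\Lambda=\mathbb Z^k\oplus\bigoplus\mathbb ZZ_j$, and consider the rational polyhedral cone
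$$\mathcal Q=\{(\mathbf m,\Phi)\in\Lambda_{\mathbb R}\mid\mathbf m\ge0,\ 0\le\Phi\le\beta(\mathbf m)\}.$$
At each non-zero point of $\mathcal Q$, the divisor $L(\mathbf m)_S-\Phi$ is adjoint on $S$. By Theorem C$_{n-1}$, the ring
$$R'=\bigoplus_{(\mathbf m,\Phi)\in\mathcal Q\cap\Lambda}H^0(S,L(\mathbf m)_S-\Phi)$$
is finitely generated. The inclusions $H^0(S,L(\mathbf m)_S-\Phi)\subset H^0(S,L(\mathbf m)_S)$ define a ring homomorphism $\rho$ on $R'$.

Let $J$ be a set of indices $j$. Let $\mathcal Q_J$ be the face of $\mathcal Q$ on which $\Phi$ agrees with $\beta(\mathbf m)$ along $Z_j$ for all $j\notin J$. Call $(\mathbf m,\Phi)\in\mathcal Q_J\cap\Lambda$ *$J$-good* if some $G\in|L(\mathbf m)|$, not containing $S$, satisfies $G_S\ge\Phi$, with equality along $Z_j$ for all $j\in J$. The $J$-good points form a monoid. Let $\mathcal C_J$ be the closed cone which they span.

*Step 1. There is $\delta>0$ such that every section in $\rho(R'_\xi)$ extends to $X$, whenever $0\ne\xi\in\mathcal Q_J\cap\Lambda$ and $\operatorname{dist}(\xi,\mathcal C_J)<\delta$.*

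Choose $\delta<\epsilon$ such that $A_i/2+L(\mathbf v)$ is ample for all $i$ and all $\|\mathbf v\|<\delta$. Write $\xi=(\mathbf m,\Phi)$, and pick a positive rational multiple $(\mathbf m',\Phi')$ of a $J$-good point within $\delta$ of $\xi$. Some member of $|L(\mathbf m')|_{\mathbb Q}$ does not contain $S$, and its restriction agrees with $\Phi'$ along $Z_j$ for $j\in J$. Adding a general member of the ample class $A/2+L(\mathbf m-\mathbf m')$, we obtain $G\in|L(\mathbf m)+A/2|_{\mathbb Q}$ with the same two properties.

Along $Z_j$ we have $G_S\le\Phi+\epsilon Z$ if $j\in J$, and $mB_S=\Phi$ if $j\notin J$. So $mB_S\wedge G_S\le\Phi+\epsilon Z$, and (4.3) applies to every section vanishing on $\Phi$.

*Step 2. The cone $\mathcal C_J$ is rational polyhedral.*

Let $I_j\subset R'$ be the prime ideal of sections vanishing on $Z_j$. Let $\mathcal K_J$ be the intersection of $\mathcal Q_J$ with the support of $R'$ and the supports of $R'/I_j$ for $j\in J$. Then $\mathcal C_J\subset\mathcal K_J$. By (3.1)(3), $\mathcal K_J$ is rational polyhedral, and there is $r>0$ with the following property. For each $\xi\in\mathcal K_J\cap r\Lambda$, the space $R'_\xi$ contains a non-zero element $u$ lying in no $I_j$ with $j\in J$.

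Suppose that $0\neq\xi\in r\Lambda$ is sufficiently close to $\mathcal C_J$. Then $\xi\in\mathcal K_J$, by the easy direction of (3.6). By Step 1, the section $\rho(u)$ extends to $X$, so $\xi$ is $J$-good. Thus $\mathcal C_J$ is $\delta'$-saturated with respect to $r\Lambda$ for some $\delta'>0$, and (3.6) applies.

*Step 3. Conclusion.*

Let $u$ be a non-zero element of $R_S(X;L_\bullet)$ of degree $\mathbf m\ne0$, with divisor $G_S$. Put $\Phi=G_S\wedge\beta(\mathbf m)$, and let $J$ be the set of $j$ such that $\Phi$ and $G_S$ agree along $Z_j$. Then $(\mathbf m,\Phi)$ is $J$-good and $u\in\rho(R'_{(\mathbf m,\Phi)})$.

Together with Step 1, this shows that in non-zero degrees $R_S(X;L_\bullet)$ is the sum of the images of the finitely many rings $\bigoplus_{\xi\in\mathcal C_J\cap\Lambda}R'_\xi$. These are finitely generated, by Step 2 and (3.1)(1). Their degree zero part $H^0(S,\mathcal O_S)$ is a finite $H^0(U,\mathcal O_U)$-module. Multiply their generators of non-zero degree by generators of this module. The images of these products generate $R_S(X;L_\bullet)$ over its degree zero part, which is a quotient of $H^0(X,\mathcal O_X)$. ∎

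**Corollary 5.2.** *Assume Theorem A$_n$. Let $X$ be smooth and projective of dimension $n$, and let $D$ be a pseudo-effective $(S,T)$-adjoint $\mathbb R$-divisor with $\sigma_S(D)=0$. Then some member of $|D|_{\mathbb R}$ does not contain $S$.*

*Proof.* Let $V$ be a finite dimensional rational space of divisors containing $D$ and an ample divisor. Choose $(S,T)$-adjoint integral divisors $L_i\in V$ which span a cone containing $D$ in its interior. By Theorem A$_n$, the image $\mathcal C\subset V$ of the support of $R_S(X;L_\bullet)$ is closed. Every element of $\mathcal C$ is $\mathbb R$-linearly equivalent to an effective divisor not containing $S$.

So it suffices to show that $\mathcal C$ contains every rational $D'\in V$ close to $D$ such that $D'-D$ is ample. Choose an ample $\mathbb Q$-divisor $H$ with $D'-H-D$ ample. Then $D'-H$ is big and $\sigma_S(D'-H)=0$. Pick $G\in|D'-H|_{\mathbb Q}$ whose multiplicity $\gamma$ along $S$ is so small that $H+\gamma S$ is ample. The sum of $G-\gamma S$ and a general member of $|H+\gamma S|_{\mathbb Q}$ lies in $|D'|_{\mathbb Q}$ and does not contain $S$. ∎

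## 6. Non-vanishing

Call an $\mathbb R$-divisor *numerically effective* if it is numerically equivalent to an effective $\mathbb R$-divisor. (This does not mean nef.)

**Lemma 6.1.** *Let $X$ be smooth and projective, and let $\mathcal P$ be a rational polytope of adjoint divisors. Every numerically effective $D\in\mathcal P$ is a convex combination of $\mathbb Q$-effective rational points of $\mathcal P$.*

*Proof.* Let $D\equiv G\ge0$. The pairs $(D',G')$ such that $D'\in\mathcal P$, $D'\equiv G'\ge0$ and $\operatorname{Supp}G'\subset\operatorname{Supp}G$ form a rational polyhedron. So we may assume that $D$ and $G$ are rational. After rescaling, $D-(K_X+B)$ is ample for a rational klt boundary $B$.

Choose $m>0$ with $mD$ and $mG$ integral, and let $\mathcal J=\mathcal J(B+(m-1)G)$. Nadel vanishing applies to both $mD$ and $mG$, and Euler characteristics are numerical invariants. Therefore
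$$h^0(X,\mathcal O_X(mD)\otimes\mathcal J)=h^0(X,\mathcal O_X(mG)\otimes\mathcal J).$$
The right side is positive, since $\mathcal J\supset\mathcal J(B+mG)=\mathcal O_X(-mG)$. ∎

**Lemma 6.2.** *Assume Theorem A$_n$. Let $X$ be smooth and projective of dimension $n$, and let $D$ be a pseudo-effective adjoint $\mathbb R$-divisor with $D\not\equiv N_\sigma(D)$. Then $|D|_{\mathbb R}$ has at least two elements.*

*Proof.* Suppose not. After rescaling, $A=D-(K_X+B)$ is ample for a klt boundary $B$. We choose $t>0$, a divisor $G\ge0$ with $A+tD-G$ ample, and a prime divisor $E$ over $X$, as follows.

- If $|D|_{\mathbb R}=\{F\}$, then $F-N_\sigma(D)$ is effective and non-zero. Let $E$ be one of its components, and let $G=tF$ with $t\gg0$.
- If $|D|_{\mathbb R}=\emptyset$, choose effective divisors whose classes converge to that of $D$, and a point $x$ lying on none of them. Let $E$ be the exceptional divisor of the blow up of $x$, and take $t$ and $G$ from (3.5).

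Let $\mu\colon Y\to X$ be a log resolution of $(X,B+G)$ on which $E$ is a divisor. Put $N=N_\sigma(\mu^*D)$ and $P=\mu^*D-N$. In the second case $E$ is not a component of $N$, by lower semicontinuity.

Write $K_Y+B_Y=\mu^*(K_X+B)$. Choose a small exceptional divisor $E_0\ge0$ such that $\mu^*A-E_0$ and $\mu^*(A+tD-G)-E_0$ are ample and $B_Y+E_0$ has coefficients less than one. For $s\in[0,1]$ put
$$\Psi_s=B_Y+E_0+s\mu^*G-(1+st)N.$$
Then
$$(1+st)P-(K_Y+\Psi_s)=\mu^*\big(A+s(tD-G)\big)-E_0$$
is ample, and $\Psi_s^+$ has snc support. All coefficients of $\Psi_0$ are less than one. In both cases the coefficient of $E$ in $\Psi_1$ exceeds one. Fix $s\in(0,1)$ such that the largest coefficient of $\Psi_s$ equals one, and let $S$ be a component with this coefficient.

The divisor $D'=(1+st)P+\Psi_s^-$ is pseudo-effective and $(S,T)$-adjoint, where $S+T$ is the support of $\Psi_s^+$. Also $\sigma_S(D')=0$, since $\sigma_S(P)=0$ and $S$ is not a component of $\Psi_s^-$. By (5.2) there is $F'\in|D'|_{\mathbb R}$ not containing $S$.

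The divisor $F'+(1+st)N-\Psi_s^-$ is $\mathbb R$-linearly equivalent to $(1+st)\mu^*D$. So it equals $(1+st)\mu^*F_1$ for some $F_1\sim_{\mathbb R}D$. We have $\Psi_s^-\le(1+st)N+(B_Y+E_0)^-$, and the last term is exceptional. Hence $F_1\ge0$, which contradicts the second case.

In the first case, $\operatorname{mult}_S\mu^*F_1=\operatorname{mult}_SN$. But $\Psi_s-\Psi_0=s(\mu^*G-tN)=st(\mu^*F-N)$ has positive coefficient along $S$. So $F_1\ne F$, again a contradiction. ∎

**Lemma 6.3.** *Theorem A$_n$ and Theorem B$_{<n}$ imply Theorem B$_n$.*

*Proof.* Let $\mathcal E\subset\mathcal P$ be the set of pseudo-effective divisors. It is compact and convex.

*Case 1. The morphism $X\to U$ is not constant.*

Let $V$ be a finite dimensional rational space of divisors containing $\mathcal P$ and an ample divisor. Let $X_0$ be a very general fibre of the Stein factorisation of $X\to U$. The elements of $\mathcal P$ restrict to adjoint divisors on $X_0$.

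As $U$ is affine, generic base change shows that each of the countably many $\mathbb Q$-divisors in $V$ is $\mathbb Q$-effective if and only if its restriction to $X_0$ is. Every element of $\mathcal E$ is a limit of big $\mathbb Q$-divisors in $V$. So $\mathcal E$ is contained in the set of $D\in\mathcal P$ whose restriction to $X_0$ is pseudo-effective. By Theorem B$_{<n}$, this set is a rational polytope whose vertices are $\mathbb Q$-effective on $X_0$, hence on $X$. So it equals $\mathcal E$.

*Case 2. The variety $X$ is projective.*

We use induction on $\dim\mathcal P$. By compactness and (6.1), it suffices to prove the following: each $D_0\in\mathcal E$ has a neighbourhood in $\mathcal E$ which lies in the convex hull of finitely many numerically effective points of $\mathcal P$. For this we may replace $\mathcal P$ by its intersection with a small rational cube around $D_0$.

(a) Suppose that $D_0\equiv N=N_\sigma(D_0)$. By lower semicontinuity we may assume that $N_\sigma(D)\ge N/2$ for all $D\in\mathcal E$. Then $2D-D_0\equiv2(D-N/2)$ is pseudo-effective.

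Let $D\in\mathcal E$ with $D\ne D_0$, and repeat this doubling until the point leaves $\mathcal P$. By convexity, the ray from $D_0$ through $D$ exits $\mathcal P$ at a pseudo-effective point, which lies on a proper face. So $\mathcal E$ is the convex hull of the numerically effective divisor $D_0$ and the pseudo-effective parts of the proper faces. We conclude by induction.

(b) Suppose that $D_0\not\equiv N_\sigma(D_0)$. By (6.2) there are distinct $F,F'\in|D_0|_{\mathbb R}$. The divisors supported on $F+F'$ which are $\mathbb R$-linearly trivial form a non-zero rational subspace. So there is a non-constant rational function whose zeroes and poles lie in $F+F'$.

Choose a log resolution $\mu\colon Y\to X$ on which this function defines a morphism $f\colon Y\to\mathbb P^1$. By (3.2), and after shrinking $\mathcal P$, there is an exceptional $\mathbb Q$-divisor $E\ge0$ such that $\mu^*D+E$ is adjoint for all $D\in\mathcal P$.

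Let $\mathcal E'\supset\mathcal E$ be the set of $D\in\mathcal P$ such that $\mu^*D+E$ is pseudo-effective on $f^{-1}(\mathbb A^1)$ over $\mathbb A^1$. By Case 1, $\mathcal E'$ is a rational polytope, and for each of its vertices $D_i$ the divisor $\mu^*D_i+E$ is $\mathbb Q$-effective on $f^{-1}(\mathbb A^1)$. So $\mu^*D_i+E+bf^*(\infty)$ is $\mathbb Q$-effective on $Y$ for $b\gg0$.

Now $\mu_*f^*(\infty)$ is supported on $F+F'\sim_{\mathbb R}2D_0$. Pushing forward, we find $t>0$ such that $|D_i+tD_0|_{\mathbb R}\ne\emptyset$ for all $i$. The points $(D_i+tD_0)/(1+t)$ of $\mathcal P$ are therefore numerically effective. Their convex hull is obtained by shrinking the polytope $\mathcal E'$ towards $D_0$. So it is a neighbourhood of $D_0$ in $\mathcal E'$, and it contains a neighbourhood of $D_0$ in $\mathcal E$. ∎

## 7. Finite generation

**Lemma 7.1.** *Theorem A$_n$ and Theorem B$_n$ imply Theorem C$_n$.*

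*Proof.* By Theorem B$_n$, the vectors $\mathbf m\geq0$ with $L(\mathbf m)$ pseudo-effective form a rational polyhedral cone, at whose rational points $L(\mathbf m)$ is $\mathbb Q$-effective. The ring is supported on this cone. By §3.2 we may therefore assume that every $L_i$ is effective.

By (3.2) we may also assume that there is a reduced snc divisor $T=\sum_{j=1}^pT_j$ containing the support of every $L_i$, and that $c_iL_i-(K_X+B_i)$ is ample for some rational $c_i>0$ and $0\le B_i\le T$.

Let $\mathcal W\subset\bigoplus\mathbb RT_j$ be the convex hull of the divisors $c_iL_i-B_i$. Then $W-K_X$ is ample for all $W\in\mathcal W$. Let $\mathcal C$ be the cone over the rational polytope
$$\Pi=\{W+B\mid W\in\mathcal W,\ 0\le B\le T,\ W+B\ge0\}.$$
It contains every $L_i$. Let $\mathcal C_j\subset\mathcal C$ be the subcone obtained by requiring in addition that $B\ge T_j$. The non-zero elements of $\mathcal C_j$ are $(T_j,T-T_j)$-adjoint. By Theorem A$_n$, the restriction to $T_j$ of $\bigoplus_{F\in\mathcal C_j\cap\mathbb Z^p}H^0(X,F)$ is finitely generated.

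Let $M$ bound the norm on $\Pi$. We claim that if $F\in\mathcal C$ is integral and $\|F\|>M$, then $F\in\mathcal C_j$ and $F-T_j\in\mathcal C$ for some $j$.

Write $F=\lambda(W+B)$, with $W$ and $B$ as above. Take $\tau\ge0$ maximal such that $B'=B+\tau F\le T$. Then some component $T_j$ of $F$ has coefficient one in $B'$. We have $F=\lambda'(W+B')$, where $\lambda'=\lambda/(1+\tau\lambda)$, so $F\in\mathcal C_j$. As $\|F\|>M$, we have $\lambda'>1$. As $F$ is integral, $F-T_j\ge0$. Hence
$$F-T_j=\lambda'(W+B'-T_j/\lambda')\in\mathcal C,$$
which proves the claim.

Let $\tilde R\subset\bigoplus_{F\in\mathbb N^p}H^0(X,F)$ be the subalgebra generated by:

- the canonical sections $t_j\in H^0(X,T_j)$,
- the spaces $H^0(X,F)$ with $F\in\mathcal C$ integral and $\|F\|\le M$, and
- lifts of finitely many homogeneous generators of each of the $p$ restricted algebras.

It is finitely generated, since each $H^0(X,F)$ is a finite module over the finitely generated algebra $H^0(X,\mathcal O_X)$.

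If $F$ and $j$ are as in the claim, then $H^0(X,F)=\tilde R_F+t_jH^0(X,F-T_j)$. By induction on the sum of the coefficients, $\tilde R_F=H^0(X,F)$ for every integral $F\in\mathcal C$. Now apply (3.1)(1) to $\tilde R$ and the map $\mathbf m\mapsto L(\mathbf m)$. ∎

## 8. Log terminal models

In this section $X$ is smooth of dimension $n$, and $U$ is quasi-projective. Let $\mathfrak b(L)$ denote the base ideal over $U$ of an integral divisor $L$. For a divisorial valuation $v$ and a $\mathbb Q$-divisor $L$, put
$$o_v(L)=\inf_l\tfrac1l\,v(\mathfrak b(lL)).$$
This function is homogeneous and subadditive, and it vanishes on ample divisors.

On big divisors it depends only on the numerical class. Indeed, let $L=A+E$ with $A$ ample and $E\ge0$, and let $P\equiv0$. Then $L+P=(1-\eta)L+\eta E+(\eta A+P)$, so $o_v(L+P)\le(1-\eta)o_v(L)+\eta v(E)$ for all small rational $\eta>0$. Let $\eta\to0$ and use symmetry.

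**Lemma 8.1.** *Assume Theorem C$_n$. Let $\mathcal C_0$ be a cone spanned by finitely many adjoint $\mathbb Q$-divisors. There is a finite set $\mathcal G\subset\mathcal C_0$ of integral divisors, with $\mathfrak b(G)\ne0$ for $G\in\mathcal G$, such that for all $v$ and all rational $L\in\mathcal C_0$*
$$o_v(L)=\min\Big\{\sum_{G\in\mathcal G}a_G\,v(\mathfrak b(G))\ \Big|\ a_G\ge0,\ \sum a_GG=L\Big\},$$
*where $\min\emptyset=\infty$. If $L$ lies in the cone spanned by $\mathcal G$, then on some resolution $p\colon W\to X$ we have $p^*L=M+N$, with $M$ semiample and $v(N)=o_v(L)$ for all $v$.*

*Proof.* Cover $U$ by finitely many affine open sets. Over each of them, the ring graded by the integral divisors in $\mathcal C_0$ is finitely generated. Let $\mathcal G$ be the set of degrees of all the generators.

For integral $L$ we get $\mathfrak b(L)=\sum\prod\mathfrak b(G)^{a_G}$, where the sum is over the non-negative integer solutions of $\sum a_GG=L$. So $v(\mathfrak b(L))$ is the minimum in the statement, taken over integer solutions only.

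For rational $L$, the minimum over real solutions is attained at one of the finitely many vertices of a rational polyhedron which does not depend on $v$. If $l$ clears their denominators, then $\frac1lv(\mathfrak b(lL))$ equals this minimum for every $v$. This gives the formula. For the last statement, resolve $\mathfrak b(lL)$. ∎

**Lemma 8.2.** *Theorem C$_n$ implies Theorem D$_n$.*

*Proof.* *Step 1. We choose a chamber.*

Let $V$ be a finite dimensional rational space of divisors which contains $D$ and surjects onto $N^1(X/U)$. Apply (8.1) to a cone $\mathcal C_0\subset V$ containing $D$ in its interior. Subsets of $\mathcal G$ span finitely many hyperplanes, and we pick an ample $H\in V$ lying on none of them. For all small $\epsilon>0$, the big divisor $D+\epsilon H$ lies in one connected component of their complement. Let $\mathcal C$ be the intersection of the closure of this component with $\mathcal C_0$.

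Then $\mathcal C$ is a rational polyhedral cone which contains $D$ and has $D+\epsilon H$ in its interior. The cone spanned by $\mathcal G$ contains the big rational points near $D+\epsilon H$, so it contains $\mathcal C$. The minimum in (8.1) is a piecewise linear function of $L$, whose domains of linearity are spanned by subsets of $\mathcal G$. Hence every $o_v$ is linear on the rational points of $\mathcal C$.

*Step 2. We construct $\phi$.*

Let $L_1,\dots,L_r$ be rational generators of $\mathcal C$. Their sum $L$ lies in the interior, so it is big and adjoint. Write $p^*L_i=M_i+N_i$ as in (8.1), on a common resolution $p\colon W\to X$. Put $M=\sum M_i$ and $N=\sum N_i$. By linearity, $v(N)=o_v(L)$ for all $v$. So, locally over $U$ and for divisible $l$, the divisors $lM$ and $lM+lN+E'$ have the same sections, for every $p$-exceptional $E'\ge0$.

In particular $M$ is big. It defines a birational morphism $q\colon W\to Y$ over $U$, with $Y$ normal and $M\sim_{\mathbb Q}q^*A$ for an ample $A$.

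If a prime divisor $E$ is not $q$-exceptional, then $q_*\mathcal O_W(E)\supsetneq\mathcal O_Y$. So $lM+E$ has more sections than $lM$ for large divisible $l$. It follows that $N$ and all $p$-exceptional divisors are $q$-exceptional. Thus $\phi=q\circ p^{-1}$ is a birational contraction.

A semiample divisor which is numerically trivial on the fibres of $q$ is, up to $\mathbb Q$-linear equivalence, the pullback of a semiample divisor on $Y$. This applies to each $M_i$. So $\phi_*L_i=q_*M_i$ is semiample, and
$$p^*L_i=q^*\phi_*L_i+N_i.$$
As $D\in\mathcal C$, the map $\phi$ is $D$-non-positive and $\phi_*D$ has the required form.

*Step 3. The variety $Y$ is $\mathbb Q$-factorial.*

The $L_i$ span $N^1(X/U)$. So it suffices to show that $\phi_*P$ is $\mathbb Q$-Cartier for every $\mathbb Q$-divisor $P\equiv0$. The divisor $L+P$ is big and adjoint, and $o_v(L+P)=v(N)$ for all $v$. By (8.1), applied to the ray through $L+P$, the divisor $p^*(L+P)-N=M+p^*P$ is semiample on a higher model, hence on $W$. It is numerically trivial on the fibres of $q$, so $q_*(M+p^*P)=\phi_*L+\phi_*P$ is $\mathbb Q$-Cartier.

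*Step 4. The map $\phi$ is $D$-negative.*

Let $E\subset X$ be a prime divisor contracted by $\phi$, and consider the linear function
$$\lambda(G)=\operatorname{mult}_E(p^*G-q^*\phi_*G).$$
By the negativity lemma, $\lambda(G)\le0$ for nef $G$. In particular $\lambda$ factors through $N^1(X/U)$. Since $\lambda(E)=1$, it is non-zero on $V$. It is non-negative on $\mathcal C$, hence positive on the interior. Therefore $\lambda(D)\ge\lambda(D+\epsilon H)>0$. ∎

## 9. Proof of the main results

*Proof of Theorems A, B, C and D.* In dimension zero there is nothing to prove. The induction step is given by (5.1), (6.3), (7.1) and (8.2). ∎

*Proof of (1.1).* We first find a klt pair $(X,B)$ and $c>0$ such that $c(K_X+\Delta)-(K_X+B)$ is ample. Write whichever of $\Delta$ and $K_X+\Delta$ is big as $A+G$, up to $\mathbb R$-linear equivalence over $U$, with $A$ ample and $G\ge0$. Let $\epsilon>0$ be small. In the first case take $B=(1-\epsilon)\Delta+\epsilon G$ and $c=1$. In the second take $B=\Delta+\epsilon G$ and $c=1+\epsilon$.

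By (3.2) there is a log resolution $\mu\colon X'\to X$ such that $D=\mu^*(K_X+\Delta)+E$ is adjoint, where $E\ge0$ is a $\mathbb Q$-divisor whose support is the exceptional locus. As $D$ is pseudo-effective, Theorem D gives $\phi\colon X'\dashrightarrow Y$. On a common resolution $p\colon W\to X'$, $q\colon W\to Y$, write $p^*D=q^*\phi_*D+N$. Then
$$p^*\mu^*(K_X+\Delta)=q^*\phi_*D+(N-p^*E).$$
The divisor $-(N-p^*E)$ is nef over $X$, and the image of $N-p^*E$ on $X$ is effective. By the negativity lemma, $N\ge p^*E$.

Thus $\phi$ contracts every $\mu$-exceptional divisor, and $\psi=\phi\circ\mu^{-1}$ is a birational contraction. Putting $\Gamma=\psi_*\Delta$, we have $\phi_*D=K_Y+\Gamma$, which is nef. A divisor of $X$ contracted by $\psi$ appears in $N$ but not in $p^*E$. So $\psi$ is $(K_X+\Delta)$-negative, and it is a log terminal model. This proves (1).

Write $K_Y+\Gamma=\sum c_iH_i$, with $c_i>0$ and $H_i$ semiample. Let $h\colon Y\to Z$ be the contraction defined by $\sum H_i$. Each $H_i$ descends to a semiample divisor on $Z$, and the sum of these is ample. So $K_Y+\Gamma$ is $\mathbb R$-linearly equivalent to the pullback of an ample $\mathbb R$-divisor. If $K_X+\Delta$ is big, then $h$ is birational and $h\circ\psi$ is the log canonical model. This proves (2).

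For (3) we may assume that $U$ is affine. Now $D$ is an adjoint $\mathbb Q$-divisor, so $R(X';lD)$ is finitely generated for divisible $l$, by Theorem C. This ring is a truncation of the ring in (3), and (3.1)(2) finishes the proof. ∎

*Proof of (1.2).* The flip of a flipping contraction $X\to Z$ is the log canonical model over $Z$, which exists by (1.1)(2).

For the second statement we may assume that $\kappa(X,K_X+\Delta)\ge0$. By [FM00, Theorem 5.2], the ring then has a truncation in common with the log canonical ring of a projective klt pair whose log canonical divisor is big. Apply (1.1)(3) and (3.1)(2). ∎
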